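\documentclass[12pt]{amsart}
\usepackage{amscd,amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\eq}[2]{\begin{equation}\label{#1}#2\end{equation}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sA}{{\mathcal A}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sF}{{\mathcal F}}
\newcommand{\sG}{{\mathcal G}}
\newcommand{\sJ}{{\mathcal J}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sT}{{\mathcal T}}
\newcommand{\til}{{\mathsf t}}
\newcommand{\odd}{{\rm odd}}
\newcommand{\even}{{\rm even}}
\newcommand{\ad}{{\rm ad}}
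\newcommand{\Spec}{{\rm Spec\,}}

\begin{document}

\title{The Motive of the Wheel with $n$ Spokes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bloch, Esnault and Kreimer computed the middle cohomology of the complement of the graph hypersurface of the wheel with $n$ spokes. We compute the cohomology in all degrees. We also determine the graph motive itself, the relative cohomology group which carries the Feynman period. It has rank $\binom n2$, and it is the direct sum of explicit Tate motives and of one extension with periods $\zeta(3),\zeta(5),\dotsc,\zeta(2n-3)$.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

The Feynman period of the wheel with $n\ge3$ spokes is $\binom{2n-2}{n-1}\zeta(2n-3)$, see \cite{Bt}. Bloch, Esnault and Kreimer \cite{BEK} realize this number as a period of the {\it graph motive}
\eq{0.1}{H_n=H^{2n-1}(P\setminus Y,\ B\setminus B\cap Y).}
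Here $P\to\P^{2n-1}$ is an iterated blowup of coordinate linear spaces, $Y$ is the strict transform of the graph hypersurface $X_n:\Psi_n=0$, and $B$ is the total transform of the coordinate hyperplanes. Their main theorem \cite[Theorems 11.2 and 12.4]{BEK} says that
\eq{0.2}{H^{2n-1}(\P^{2n-1}\setminus X_n)\cong\Q(3-2n),}
with the Feynman form $\eta_n=\Omega_{2n-1}/\Psi_n^2$ as de Rham generator. This is a rank one quotient of $H_n$, too small to see the zeta value.

The statement about the top weight has since been extended to other graphs by Doryn \cite{Do} and by Brown and Doryn \cite{BD}. For wheels one knows the class of $X_n$ in the Grothendieck ring \cite{BS1} and the Euler characteristic of its complement in the coordinate torus \cite{BBKP}. One also knows that the convergent integrals with denominator a power of $\Psi_n$ are multiple zeta values \cite{Br1}. Particular families of them evaluate to odd zeta values \cite{BoS,BS2}, and Brown \cite[section 9]{Br2} anticipated that nothing else occurs. To our knowledge, neither the remaining cohomology of $\P^{2n-1}\setminus X_n$ nor the motive $H_n$ has been determined for general $n$. This paper determines both.

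Sections \ref{sec1} and \ref{sec2} treat the hypersurface complement. Theorem \ref{thmA} shows that every group $H^i(\P^{2n-1}\setminus X_n)$ is a direct sum of Tate motives, and gives the multiplicities by a rational generating function. In high degrees the answer is
\eq{0.3}{H^i(\P^{2n-1}\setminus X_n)\cong\Q(2-i)^{\oplus b},\quad b=\sum_{j=0}^{2n-1-i}\binom{n-2}j\qquad(i>4n/3).}
The case $i=2n-1$ is \eqref{0.2}.

Section \ref{sec3} states the result on the graph motive, Theorem \ref{thmB}. There is an exact sequence
\eq{0.4}{0\to\Q(0)\to H_n\to\bigoplus_{\substack{0\le p<q\le n-1\\ (p,q)\ne(0,1)}}\Q(-p-q)\to0.}
The extension class of the summand $(p,q)$ is zero if $p+q$ is even, and is a nonzero rational multiple of $\zeta(p+q)$ if $p+q$ is odd. The relative cohomology vanishes in all other degrees.

Section \ref{sec4} contains the main geometric step. Up to a monomial, $\Psi_n$ is the trace minus $2$ of a transfer matrix in $SL_2$. We choose an eigenvector of this matrix, that is, we pull back the Grothendieck--Springer resolution, and use its entries as coordinates. This replaces the graph hypersurface by an arrangement of subtori. In section \ref{sec5} we show that the cohomology of the level sets of the trace is the tensor square of a logarithm sheaf, and that passing to the other eigenvector exchanges the two factors.

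Section \ref{sec6} computes the periods. It follows that the convergent integrals of the wheel span exactly $\Q+\Q\zeta(3)+\Q\zeta(5)+\dots+\Q\zeta(2n-3)$. We also locate $\eta_n$ in a rank two submotive, of the kind sought in \cite[section 9]{BEK}. Section \ref{sec7} lists the first cases.

\medskip\noindent{\it Conventions.} Coefficients are rational and functors on sheaves are derived. We use motivic sheaves with their six operations \cite{CD}, which commute with the Betti realization \cite{Ay}. We write $M(X)$ for the homological motive of $X$. The following facts on mixed Tate motives over $\Q$ are in \cite{Le} and \cite[sections 1, 2]{DG}. The triangulated category generated by the $\Q(k)$ has a bounded $t$-structure, for which the Betti realization is exact and conservative. It is closed under direct summands. There are no ${\rm Ext}^i$ for $i\ge2$, so each object is the sum of its shifted homology objects. The Hodge realization is fully faithful on the heart. Finally, ${\rm Ext}^1(\Q(0),\Q(k))$ is zero for $k\le0$ and has dimension one for odd $k\ge3$.

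\section{Tridiagonal Matrices}\label{sec1}

Let $\sJ_m\subset\A^{2m-1}$ be the variety of invertible symmetric tridiagonal matrices of size $m$, with diagonal entries $B_1,\dotsc,B_m$ and off-diagonal entries $A_1,\dotsc,A_{m-1}$. Let $\sJ_0$ be a point. Block sum makes $\bigoplus_mM(\sJ_m)$ an algebra, graded by size.

Call a motive {\it split} if it is a finite sum of shifted Tate motives. We say that $\Q(k)[k+e]$ has {\it excess} $e$. In generating series, such a summand in size $m$ is counted by $s^mt^ey^k$.

\begin{prop}\label{prop1.1}
There are morphisms
\begin{gather*}
x_0:\Q(0)\to M(\sJ_1),\qquad x_1:\Q(1)[1]\to M(\sJ_1),\\
\rho:\Q(2)[3]\to M(\sJ_3),\qquad w:\Q(3)[4]\to M(\sJ_3)
\end{gather*}
satisfying $x_1^2=0$, $x_0x_1=x_1x_0$ and $wx_1=x_1w$, with the following property. Put $\rho_i=\ad(x_0)^{i-1}\rho$ for $i\ge1$. Then $M(\sJ_m)$ is split, with one summand for each word of size $m$ of the form
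\eq{1.1}{\beta_0\,\rho_{i_1}\beta_1\cdots\rho_{i_p}\beta_p\,x_0^l,\qquad p,l\ge0,\quad\beta_\nu\in\{w^a,\ w^ax_1:a\ge0\}.}
\end{prop}

\begin{proof}
We use a Gysin spectral sequence, much as Lam and Speyer \cite{LS} do for cluster varieties. The leading principal minors $v_0=1,v_1,\dotsc,v_m$ satisfy
$$v_j=B_jv_{j-1}-A_{j-1}^2v_{j-2}.$$
Since $v_m\ne0$, no two consecutive ones vanish. Since $\partial v_j/\partial B_j=v_{j-1}$, the divisors $v_j=0$ are smooth and cross normally.

Consider the stratum on which exactly the $v_j$ with $j\in J$ vanish. It corresponds to a partition of $\{1,\dotsc,m\}$ into the pairs $\{j,j+1\}$, $j\in J$, and singletons. It has one invertible coordinate for each part, namely $v_j/v_{j-1}$ for a singleton $\{j\}$ and $A_j$ for a pair $\{j,j+1\}$. Its remaining coordinates, $B_{j+1}$ for $j\in J$ and $A_j$ for $j\notin J$, are arbitrary. So the stratum is $\G_m^{m-|J|}\times\A^{m-1}$, and $M(\sJ_m)$ is mixed Tate.

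In the homology spectral sequence of the filtration by $|J|$, this stratum contributes classes of excess $|J|$. A differential preserves weights and so lowers the excess by one. Thus only $d^1$ can be nonzero, and $E^2=gr^WH_*(\sJ_m)$.

Block sum is transverse to the strata, and maps a product of strata to a stratum by a homotopy equivalence. Hence the sum over $m$ of the $E^1$ terms is a free differential graded algebra $\sA=\Q\langle x_0,x_1,r_0,r_1\rangle$. Here $x_0,x_1$ come from $H_0,H_1$ of a singleton. The generators $r_0,r_1$, of degrees $2,3$, come from $H_0,H_1$ of a pair. The differential is computed in $\sJ_2$, whose open stratum has invertible coordinates $B_1$ and $B_2-A_1^2/B_1$. On a small tube around $B_1=0$ the second is homotopic to $-A_1^2/B_1$. After rescaling the $r_i$ we get
$$dr_0=x_0x_1-x_1x_0,\qquad dr_1=x_1^2.$$

Write $a^{(i)}=\ad(x_0)^ia$. By elimination of the free generator $x_0$ we have $\sA=\sA'\otimes\Q[x_0]$ as complexes, where $\sA'$ is the free algebra on the $x_1^{(i)},r_0^{(i)},r_1^{(i)}$, $i\ge0$. The ideal $I\subset\sA'$ generated by the $r_0^{(i)}$ and the $dr_0^{(i)}=x_1^{(i+1)}$ is stable under $d$ and $\ad(x_0)$. It is acyclic, as one sees by filtering by the number of letters $r_1^{(i)}$ and applying the K\"unneth formula.

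The quotient $\sA'/I$ is the free product of $\Q\langle x_1,r_1\rangle$ with the free algebra on the cycles $r_1^{(i)}$, $i\ge1$. The first factor is the Adams--Hilton model \cite{AH} for the loop space of $\P^2(\C)$. Its homology is $\Lambda[x_1]\otimes\Q[w]$ with $w=x_1r_1+r_1x_1$. Taking $\rho=r_1^{(1)}$, we find that the words \eqref{1.1} form a basis of $E^2$, and that the three relations hold there.

In particular, the groups $H_i(\sJ_m)$ for $m\le3$, and $H_5(\sJ_4)$, have dimension at most one. So $x_0,x_1,\rho,w$ lift to morphisms as stated, and the relations hold on homology. A morphism $\Q(k)[i]\to M$ of mixed Tate motives which vanishes on homology comes from ${\rm Ext}^1(\Q(k),H_{i+1}M)$. The basis shows that $H_2(\sJ_2)=H_3(\sJ_2)=H_6(\sJ_4)=0$, so the relations hold for the lifts. The lifted words induce an isomorphism on $gr^WH_*$, hence an isomorphism of motives.
\end{proof}

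Define polynomials $c_{m,e}(y)$ by
\begin{multline}\label{1.2}
\sum_{m,e}c_{m,e}(y)s^mt^e=\frac1{(1-s)(1-ts^3y^3)}\\
\times\Big(1+tsy+2ts^2y^2+\frac{ts^3y^2\,(1+3ts^2y^2+2ts^3y^3)}{1-s-ts^3y^2(1+y)}\Big).
\end{multline}

\begin{cor}\label{cor1.2}
Let $\sC_m$ be the cone of the map
$$M(\sJ_{m-1})(1)[1]^{\oplus2}\to M(\sJ_m)$$
given by left and right multiplication by $x_1$, and let $\sC_0=\Q(0)$. Then the $\sC_m$ are split, with generating series \eqref{1.2}.
\end{cor}

\begin{proof}
Multiplication by $x_1$ on either side takes a word \eqref{1.1} to a word or to zero. So $\sC_m$ is split. Put $\xi=sy$, $\omega=ts^3y^3$ and $\varrho=ts^3y^2/(1-s)$. These count $x_1$, $w$ and the $\rho_i$.

The words with $p=0$ fall into pairs $\{u,x_1u\}$. Each pair contributes $1$ to the cokernel and $\xi+2\xi^2$ to the kernel, times the monomial of $u$. The series of these $u$ is $u_0=(1-s)^{-1}(1-\omega)^{-1}$.

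The words with $p\ge1$ fall into quadruples $\{u,x_1u,ux_1,x_1ux_1\}$. Each contributes $1$ to the cokernel and $3\xi^2+2\xi^3$ to the kernel. The series of these $u$ is
$$\frac{u_0\,\varrho}{1-\omega-\varrho(1+\xi)}=\frac{u_0\,ts^3y^2}{1-s-ts^3y^2(1+y)}.$$
In the cone the kernel is shifted by one, so it acquires a factor $t$.
\end{proof}

Note that $c_{m,0}=1$, and that
\eq{1.3}{c_{2,1}=y+2y^2,\qquad c_{m,1}=y+my^2+y^3\quad(m\ge3).}

\section{Wheel and Spokes}\label{sec2}

\begin{thm}\label{thmA}
Let $n\ge3$. The motive of $\P^{2n-1}\setminus X_n$ is split. One has
$$H^i(\P^{2n-1}\setminus X_n)\cong\bigoplus_{k=0}^i\Q(-k)^{\oplus b(i,k)},$$
where the polynomials $b_e(y)=\sum_kb(k+e,k)y^k$ are
\begin{gather*}
b_0=1,\qquad b_1=0,\qquad b_e=c_{n-1,e}\quad(e\ge3),\\
b_2=y(1+y)^{n-2}(1+y+\dots+y^{n-2})+c_{n-1,2}-c_{n-1,1}.
\end{gather*}
\end{thm}

\begin{proof}
Put $m=n-1$. Let $Q$ be the determinant of the general symmetric tridiagonal matrix of size $m$. Let $Q'=\partial Q/\partial B_1$ and $Q''=\partial Q/\partial B_m$. By \cite[(11.7), Lemmas 11.3 and 11.6]{BEK}, in suitable linear coordinates
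\begin{gather}
\Psi_n=B_0Q-A_0^2Q'-A_m^2Q''+2(-1)^mA_0A_1\cdots A_m,\label{2.1}\\
Q'Q''\equiv(A_1\cdots A_{m-1})^2\mod Q.\label{2.2}
\end{gather}
Let $O\subset\A^{2m-1}$ be the complement of the locus $Q=Q'=Q''=0$. It is the union of $\sJ_m$ and the smooth divisor $K=O\cap\{Q=0\}$. This divisor is covered by the open sets $K':Q'\ne0$ and $K'':Q''\ne0$.

\begin{lem}\label{lem2.2}
$M(\P^{2n-1}\setminus X_n)\otimes M(\G_m)\cong M(O)\otimes M(\G_m)$.
\end{lem}

\begin{proof}
We show that both sides are the motive of $W=\{\Psi_n\ne0\}\subset\A^{2n}$. By \eqref{2.1} and \eqref{2.2}, forgetting $B_0,A_0,A_m$ gives a smooth map $p:W\to O$. Consider $(p,\Psi_n):W\to O\times\G_m$. Over $\sJ_m$ it is a trivial $\A^2$-bundle.

Over $K'$ we have $\Psi_n=-Q'\ell^2$, with $\ell=A_0\pm A_1\cdots A_m/Q'$. So there the map is composed of a trivial $\A^2$-bundle, squaring on $\G_m$, and an automorphism. Each of these induces an isomorphism of rational motives. The same holds over $K''$ and over $K'\cap K''$. By the Mayer--Vietoris and Gysin triangles, $M(W)\cong M(O\times\G_m)$.

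Similarly, $W\to(\P^{2n-1}\setminus X_n)\times\G_m$ is, Zariski locally on the first factor, the $n$-th power on $\G_m$ followed by an automorphism.
\end{proof}

\begin{lem}\label{lem2.3}
$H_i(O)=0$ for $1\le i\le4$.
\end{lem}

\begin{proof}
It suffices to show that the complement of $O$ has codimension at least $3$. By \eqref{2.2} it lies in the union of the hyperplanes $A_j=0$. On such a hyperplane the matrix has two blocks, with determinants $q_1,q_2$, and
$$(Q,Q',Q'')=(q_1q_2,\ q_1'q_2,\ q_1q_2'').$$
If all three vanish, then one of the pairs $(q_1,q_2)$, $(q_1,q_1')$, $(q_2,q_2'')$ vanishes. Each pair is coprime. For the first this is clear. For the others, \eqref{2.2} applied to the block shows that a common prime factor would be some $A_i$, and no $A_i$ divides $q_1$ or $q_2$.
\end{proof}

\begin{lem}\label{lem2.4}
There is a distinguished triangle
$$\sC_m\to M(O)\to M(K'\cap K'')(1)[3]\to\sC_m[1].$$
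Its third term is split of excess $2$, with series $t^2y(1+y)^{m-1}(1+y+\dots+y^{m-1})$.
\end{lem}

\begin{proof}
By the Gysin triangle, $M(O)$ is the cone of a map $M(K)(1)[1]\to M(\sJ_m)$. Solving $Q=0$ for $B_1$ gives $K'\cong\A^1\times\sJ_{m-1}$, with first coordinate $A_1$. The block sum $\A^1\times\sJ_{m-1}\to O$, with first coordinate $B_1$, meets $K$ transversally along the zero section of $K'$. So the composite $M(K')(1)[1]\to M(\sJ_m)$ is left multiplication by $x_1$, up to a nonzero scalar. Likewise $K''$ gives right multiplication. The triangle now follows from Mayer--Vietoris for $K=K'\cup K''$ and the octahedral axiom.

By \eqref{2.2}, $K'\cap K''$ is the locus where $Q=0$ and all $A_j\ne0$. A unique diagonal congruence with first entry $1$ makes all $A_j=1$. Let $\kappa_m(B_1,\dotsc,B_m)$ be the resulting determinant, and put $D_m=\{\kappa_m\ne0\}\subset\A^m$. We have $\kappa_m=B_m\kappa_{m-1}-\kappa_{m-2}$, and consecutive $\kappa$'s have no common zero. Hence $\{\kappa_m=0\}\cong D_{m-1}$ and
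$$K'\cap K''\cong\G_m^{m-1}\times D_{m-1}.$$
The Gysin triangle for the smooth divisor $D_{m-1}\subset\A^m$ gives inductively $M(D_m)=\bigoplus_{j=0}^m\Q(j)[j]$.
\end{proof}

Take homology in the triangle. For reasons of weight, the connecting map lands in the part of $H_*(\sC_m)$ of excess $1$. By \eqref{1.3} this part lies in degrees $2,3,4$, so by Lemma \ref{lem2.3} the connecting map is onto it. For $i>0$ it follows that $H_i(O)$ is an extension of a sum of copies of $\Q(i-2)$ by the part of $H_i(\sC_m)$ of excess $\ge2$. The latter is a sum of $\Q(k)$ with $k\le i-2$, so the extension splits. Thus $M(O)$ is split, with series $\sum b_et^e$.

By Lemma \ref{lem2.2}, $M(\P^{2n-1}\setminus X_n)$ is a direct summand of a split motive, hence split, and it has the same series as $M(O)$. This proves Theorem \ref{thmA}.
\end{proof}

To deduce \eqref{0.3}, note that each monomial $s^mt^ey^k$ in \eqref{1.2} has $3(k+e)\le4m+2$. The term $-c_{n-1,1}$ only affects degrees $\le5$, and only degrees $\le4$ if $n=3$. So in degrees $i>4n/3$ only the first term of $b_2$ contributes. That polynomial is palindromic, and its coefficient of $y^{i-2}$ is the sum in \eqref{0.3}.

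\section{The Motive}\label{sec3}

Let $E_n$ be the mixed Tate motive
$$0\to\Q(0)\to E_n\to\Q(-3)\oplus\Q(-5)\oplus\dots\oplus\Q(3-2n)\to0$$
whose extension class is nonzero on each summand. It is unique up to isomorphism. Let $\nu_k$ be the number of pairs $0\le p<q\le n-1$ with $p+q=k$.

\begin{thm}\label{thmB}
Let $n\ge3$. Then $H^i(P\setminus Y,B\setminus B\cap Y)=0$ for $i\ne2n-1$. The graph motive $H_n$ is mixed Tate of rank $\binom n2$, and
$$H_n\cong E_n\ \oplus\bigoplus_{\substack{2\le k\le2n-4\\ k\ \even}}\Q(-k)^{\oplus\nu_k}\ \oplus\bigoplus_{\substack{3\le k\le2n-3\\ k\ \odd}}\Q(-k)^{\oplus(\nu_k-1)}.$$
\end{thm}

The proof is completed in section \ref{sec6}. Here we replace $P\setminus Y$ by a variety fibred over a line. Put $d=2n-1$. If a variety $S$ is given with a closed subset $\partial S$, we write $\Q_{S,\partial}$ for the constant sheaf on $S\setminus\partial S$ extended by zero, and $H^*(S,\partial)$ for its cohomology.

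Index the edges by $\Z/2n$ so that the even indices are the spokes, and the rim edge $j$ joins the spokes $j-1$ and $j+1$. Let $\alpha_j$ be the edge variables, $\T\subset\P^d$ the coordinate torus, and $U=\T\setminus X_n$. Put $z_j=\alpha_j$ for $j$ odd and $z_j=\alpha_j^{-1}$ for $j$ even. The products $z_iz_j$ with $i$ odd and $j$ even generate the character group of $\T$.

A {\it tiling} is a partition of $\Z/2n$ into singletons and pairs $\{j-1,j\}$. Two tilings have no singleton. Let $\sT$ be the set of all the others. For $\til\in\sT$ let $z^\til$ be the product of the $z_j$ over the singletons of $\til$.

A spanning tree of the wheel is obtained by deleting a nonempty set of rim edges and keeping one spoke in each resulting arc. The deleted rim edges and the kept spokes alternate, so they are the singletons of a tiling. This is a bijection with $\sT$, and therefore
\eq{3.1}{f:=\sum_{\til\in\sT}z^\til=\Psi_n\Big/\prod_{j\ \even}\alpha_j.}

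The ratios $z^\til/z^{\til'}$ generate the character group. Hence $g=(z^\til/f)_{\til\in\sT}$ is a closed embedding $U\to\G_m^\sT$. Let $S$ be the closure of the image of
$$(g,f):U\to\A^\sT\times\P^1.$$
Put $\partial S=S\setminus U$, and let $\sG=f_*\Q_{S,\partial}$, a complex on $\P^1$.

\begin{lem}\label{lem3.2}
$R\Gamma(P\setminus Y,B\setminus B\cap Y)\cong R\Gamma(S,\partial)=R\Gamma(\P^1,\sG)$.
\end{lem}

\begin{proof}
The variety $P$ is smooth, projective and toric, with boundary $B$. By \cite[Proposition 7.3(ii)]{BEK}, $Y$ contains no fixed point of the torus. So in the chart around each fixed point, one monomial of $\Psi_n$ divides all the others. The monomials thus define a morphism from $P$ to projective space, and $Y$ is the preimage of the hyperplane where the coordinates sum to zero. Hence $g$ extends to a proper map $P\setminus Y\to\A^\sT$. The map $S\to\A^\sT$ is proper as well. So both sides equal $R\Gamma(\A^\sT,g_!\Q)$.
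\end{proof}

Let $C=\Spec\Q[z_iz_j:i\ \odd,\ j\ \even]$ be the cone over $\P^{n-1}\times\P^{n-1}$. The $z^\til$ are regular on $C$ and generate the ideal of its vertex. So
$$S\setminus f^{-1}(\infty)=\Spec\Q[f,\ z^\til/f]$$
is the chart defined by $f$ in the blowup of the vertex. In particular it is smooth, and its boundary has normal crossings.

The leading form of $f$ at the vertex is $(\sum_\odd z_j)(\sum_\even z_j)$. So $D=f^{-1}(0)$ is the product of two copies of the affine space $\{\sum\xi_j=1\}\subset\A^n$. The other components of $\partial S$ cut out on $D$ the divisor $\partial D:\prod\xi_j=0$. Thus $H^*(D,\partial)$ is $\Q(0)$ in degree $d-1$.

\begin{lem}\label{lem3.3}
The cohomology of $\Q_{S,\partial}$ with supports in $D$ is $\Q(0)=H^{d-1}(D,\partial)$ in degree $d$, is $\Q(-1)$ in degree $d+1$, and is zero otherwise.
\end{lem}

\begin{proof}
Let $\sE$ be the constant sheaf extended by zero across the components of $\partial S$ other than $D$. Then $0\to\Q_{S,\partial}\to\sE\to\Q_{D,\partial}\to0$ is exact. By transversality, $R\Gamma_D(\sE)=R\Gamma(D,\partial)(-1)[-2]$.
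\end{proof}

\section{Correspondences}\label{sec4}

Everything in this section is valid for motivic sheaves, as are the two preceding lemmas.

Consider the quiver with vertex set $\Z/2n$ and arrows $b_j:j-1\to j$ and $a_j:j-2\to j$. Attach a variable to each arrow, and a variable $v_j$ to each vertex. The torus $\G_m^{2n}$ acts by
$$v_j\mapsto\lambda_jv_j,\qquad b_j\mapsto\lambda_j\lambda_{j-1}^{-1}b_j,\qquad a_j\mapsto\lambda_j\lambda_{j-2}^{-1}a_j.$$
The ring of invariants is generated by the monomials of the simple oriented cycles. Such a cycle winds around only once, since otherwise it would consist of $2n$ arrows $a_j$, and these preserve parity. So the generators are
$$m_\til=\prod_{\{j\}\in\til}b_j\prod_{\{j-1,j\}\in\til}a_j\quad(\til\in\sT),\qquad\prod_\odd a_j,\qquad\prod_\even a_j.$$

Call $(a,b,v)$ {\it stable} if every vertex can be reached along nonzero arrows from a vertex with $v_j\ne0$. This is semistability for the character $\prod\lambda_j$. The torus acts freely on the stable locus, and the quotient is projective over the spectrum of the ring of invariants \cite{Ki}. Define $\hat V$ in this quotient by
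\eq{4.1}{v_j=b_jv_{j-1}+a_jv_{j-2}\quad(j\in\Z/2n),\qquad\mu:=\prod_\odd a_j=\prod_\even a_j\ne1.}
Let $\partial\hat V$ be the locus $\prod a_jb_j=0$, and $\hat U$ its complement. Put
$$\phi(\mu)=(1-\mu)^2/\mu.$$
The map $\phi:\P^1\to\P^1$ is the quotient by $\mu\mapsto\mu^{-1}$, and is \'etale away from $\mu=\pm1$.

\begin{lem}\label{lem4.1}
There is a proper surjective map $\pi:\hat U\to U$ with $\pi^*z^\til=m_\til/\mu$ and $\pi^*f=\phi(\mu)$. Over $\mu\ne\pm1$ it identifies $\hat U$ with the pullback of $f:U\to\P^1$ along $\phi$. The map $(g\pi,\mu)$ extends to a proper map $\hat V\to\A^\sT\times(\A^1\setminus1)$.
\end{lem}

\begin{proof}
Given a point of $\hat U$, choose nonzero $h_j$, $j\in\Z$, with $h_j=a_jh_{j-2}$. Then $h_{j+2n}=\mu h_j$. Put $z_j=b_jh_{j-1}/h_j$ and $u_j=v_j/h_j$. The $z_j$ are periodic and define a point of $\T$ which is independent of all choices. We have $z^\til=m_\til/\mu$, and
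\eq{4.2}{u_j=z_ju_{j-1}+u_{j-2},\qquad u_{j+2n}=\mu^{-1}u_j.}
Conversely, let $z$ and a nonzero solution of \eqref{4.2} with $\mu\ne1$ be given. Any choice of nonzero $h_j$ with $h_{j+2n}=\mu h_j$ returns a point $(a,b,v)$, which is well defined modulo the torus.

The shift by $2n$ acts on the solutions of the recursion by the product of the matrices $\left(\begin{smallmatrix}z_j&1\\1&0\end{smallmatrix}\right)$. This product has determinant $1$. Its trace is a sum over all tilings, and equals $f+2$. Normalizing $z_0=1$, we have identified $\hat U$ with the variety of pairs consisting of a point of $U$ and an eigenline of the product. The eigenvalue is $\mu^{-1}$, so $f=\phi(\mu)$. This proves the first two assertions.

The extension is $(m_\til/(1-\mu)^2,\mu)$. It is proper because the $m_\til$ and $\mu$ generate the invariants on $\hat V$.
\end{proof}

Where all $v_j\ne0$ we may normalize $v_j=1$. Then $a_j=\tau_j$ and $b_j=1-\tau_j$ for some $\tau_j$. Define
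$$V=\Big\{\tau\in\A^{2n}:\prod_\odd\tau_j=\prod_\even\tau_j\Big\},\qquad\partial V:\prod_j\tau_j(1-\tau_j)=0,$$
and write $\mu$ for the common product. Thus $V'=V\setminus\{\mu=1\}$ is open in $\hat V$. On it $\pi$ extends to a map of pairs $(V',\partial)\to(S\setminus D,\partial)$, given off the boundary by
\eq{4.3}{z_{j-1}z_j=(1-\tau_{j-1})(1-\tau_j)/\tau_j.}
Put $\sF=\mu_*\Q_{V',\partial}$, a complex on $\A^1\setminus1$. The next lemma says that the eigenvectors with a vanishing entry contribute nothing.

\begin{lem}\label{lem4.2}
The restriction map $\mu_*\Q_{\hat V,\partial}\to\sF$ is an isomorphism.
\end{lem}

\begin{proof}
For $J\ne\emptyset$ let $i_J:Z_J\to\hat V$ be the stratum on which exactly the $v_j$ with $j\in J$ vanish. It suffices to show that $\mu_*i_J^!\Q_{\hat V,\partial}=0$. If two consecutive $v_j$ vanish, then all do by \eqref{4.1}, contrary to stability. So we may assume that $J$ has no two consecutive elements. Fix $j\in J$. The point will be that $b_{j+1}$ is a free parameter on $Z_J$.

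At each point of $\hat V$ there is a $k\equiv j+1\bmod2$ with $b_kv_{k-1}\ne0$. Otherwise $v_k=a_kv_{k-2}$ for all such $k$, and these $v_k$ vanish because $\mu\ne1$. The same argument then applies to the other parity, giving $v=0$.

Hence $Z_J$ is covered by the open sets $b_k\ne0$, where $k\equiv j+1\bmod2$ and $k-1\notin J$. By Mayer--Vietoris we may replace $Z_J$ by an intersection $Z$ of some of them. Let $k$ be one of the indices involved, and note that $k\ne j+1$.

Let $\Omega\subset\hat V$ be the open set on which the chosen $b$'s, the coordinate $a_{j+1}$, and all $v_i$ with $i\notin J$ are nonzero. Then $Z$ is closed in $\Omega$. Let $\Omega_0\subset\Omega$ be the locus $b_{j+1}=0$. Let $p:\Lambda\to\Omega_0$ be the line bundle attached to the character $\lambda_{j+1}/\lambda_j$, with zero section $o$. Consider the substitution
$$b_{j+1}'=0,\quad a_{j+1}'=\frac{v_{j+1}}{v_{j-1}},\quad a_k'=\frac{a_ka_{j+1}}{a_{j+1}'},\quad b_k'=\frac{v_k-a_k'v_{k-2}}{v_{k-1}},$$
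which leaves the other coordinates alone. It preserves \eqref{4.1} and the value of $\mu$. On $Z$ it changes nothing but $b_{j+1}$, so $b_k'\ne0$ near $Z$. There it also preserves stability. Indeed, the altered arrows end at $j+1$, where $v_{j+1}\ne0$, or at $k$, which is reached directly from $k-1$.

Given $b_{j+1}$, the substitution is undone by solving successively for $a_{j+1}$, $a_k$ and $b_k$. So, together with the fibre coordinate $b_{j+1}$, it identifies a neighbourhood of $Z$ in $\Omega$ with a neighbourhood of $p^{-1}(Z\cap\Omega_0)$ in $\Lambda$. It takes $Z$ onto $p^{-1}(Z\cap\Omega_0)$.

On this neighbourhood $a_{j+1},a_{j+1}',b_k,b_k'$ are units. So the boundary is the union of the zero section and the preimage of a closed subset of $\Omega_0$. In other words, $\Q_{\hat V,\partial}$ is there the fibre of $p^*\sE\to o_*\sE$ for some $\sE$ on $\Omega_0$. Exceptional restriction to $Z$ commutes with $p^*$ and with $o_*$. By homotopy invariance, the result is killed by $p_*$. Since $\mu$ factors through $p$, the lemma follows.
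\end{proof}

\begin{prop}\label{prop4.3}
(i) The pullback $\pi^*:\phi^*\sG\to\sF$ is an isomorphism over $\A^1\setminus\{\pm1\}$.

\noindent(ii) Over $\G_m\subset\P^1$, the pullback $\sG\to\phi_*\sF$ is the inclusion of a direct summand.
\end{prop}

\begin{proof}
We have $\sG=pr_{2*}(g,f)_!\Q_U$. By the two lemmas, $\sF=pr_{2*}(g\pi,\mu)_!\Q_{\hat U}$. So (i) follows from Lemma \ref{lem4.1} by \'etale base change.

Over $\G_m$ the map $\phi:\G_m\setminus1\to\G_m$ is finite, so $\phi_*\sF=pr_{2*}(g,f)_!\pi_*\Q_{\hat U}$ there. As $U$ is smooth and $\pi$ is proper and generically of degree $2$, half the trace map splits $\Q_U\to\pi_*\Q_{\hat U}$.
\end{proof}

\begin{cor}\label{cor4.4}
The motive $R\Gamma(S,\partial)$ is mixed Tate.
\end{cor}

\begin{proof}
It is built from $R\Gamma(\G_m,\sG)$ and from the cohomology of $\sG$ with supports at $0$ and at $\infty$. The part at $0$ is given by Lemma \ref{lem3.3}. By Proposition \ref{prop4.3}, $R\Gamma(\G_m,\sG)$ is a summand of $R\Gamma(V\cap\{\mu\ne0,1\},\partial)$, and the part at $\infty$ is the fibre of $R\Gamma(V,\partial)\to R\Gamma(V\cap\{\mu\ne0\},\partial)$.

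Now $\partial V$ is the union of the divisors $\mu=0$ and $\tau_j=1$. For $I\subset\Z/2n$ let $V_I\subset V$ be given by $\tau_j=1$ for all $j\notin I$. By Mayer--Vietoris it suffices to treat $V_I$ and its intersections with the loci $\mu=0$, $\mu\ne0$ and $\mu\ne0,1$. Each of these is empty, or a torus, or the product of a torus with $\G_m\setminus1$, or is contracted to a point by a $\G_m$-action with positive weights.
\end{proof}

\section{The Fibres}\label{sec5}

We now pass to Betti sheaves and compute $\sF$ and $\sG$. Let $R\subset\C[L_1,L_2]$ be the space of polynomials of degree $<n$ in each variable. Define two anticommuting operators on $R$ by
$$N=\frac\partial{\partial L_1}+\frac\partial{\partial L_2},\qquad(\iota\Phi)(L_1,L_2)=\Phi(-L_2,-L_1).$$
For $\mu\ne0$ let $\sL_\mu$ be the space of $\Phi\in R$ which take rational values whenever $e^{-L_1}=e^{-L_2}=\mu$. These spaces form a local system $\sL$ on $\G_m$, with monodromy $\exp(\pm2\pi iN)$. The maps $\iota:\sL_\mu\to\sL_{1/\mu}$ lift the inversion of $\G_m$ to $\sL$.

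For $e^{-L_1}=e^{-L_2}=\mu$, define a relative cycle $\sigma(L_1,L_2)$ in the fibre $V_\mu$ by
$$\tau_j=e^{-\theta_jL_1}\quad(j\ \odd),\qquad\tau_j=e^{-\theta_jL_2}\quad(j\ \even),$$
where $\theta_j\ge0$ and $\sum_\odd\theta_j=\sum_\even\theta_j=1$.

\begin{lem}\label{lem5.1}
Evaluation on these cycles identifies $\sF$ with $\sL[1-d]$ over $\G_m\setminus1$. The stalk of $\sF$ at $0$ vanishes.
\end{lem}

\begin{proof}
Over $\G_m\setminus1$ each $V_I$ is empty or a trivial torus bundle. So $\sF$ is locally constant there, with stalks $H^*(V_\mu,\partial)$. The pair $(V_\mu,\partial)$ is the product of an odd and an even factor. Taking partial products as coordinates, each factor is $\G_m^{n-1}$ relative to
$$\{1=p_1\}\cup\{p_1=p_2\}\cup\dots\cup\{p_{n-1}=\mu\}.$$
By Beilinson's theorem \cite[Proposition 3.4]{DG}, the homology of this pair vanishes below degree $n-1$. In degree $n-1$ it is $\Q[\pi_1(\G_m;1,\mu)]$ modulo the $n$-th power of the augmentation ideal, a path corresponding to the simplex of ordered points on it. Higher homology vanishes because the pair is affine. Dually, $H^{n-1}$ is the space of polynomial functions of degree $<n$ on the set of logarithms of $\mu$. The K\"unneth formula gives the first assertion.

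For the second, let $\tau\in\C^n$ with $|\prod\tau_j|<1$, and put
$$\epsilon_j=\max(0,1-|\tau_j|)\big/\max_i(1-|\tau_i|).$$
For $c\in[0,1]$ there is a unique $r\in[0,1]$ with $\prod(1-r\epsilon_j)=c$, and it depends continuously on $(\tau,c)$. The map $\tau_j\mapsto(1-r\epsilon_j)\tau_j$ multiplies $\prod\tau_j$ by $c$, and fixes any coordinate equal to $0$ or $1$. Apply it with the same $c$ to the odd and to the even coordinates. For $\delta<1$ this is a homotopy of pairs from the identity of $(V\cap\{|\mu|<\delta\},\partial)$ to a map into the boundary. So this pair has no cohomology.
\end{proof}

To descend from $\sF$ to $\sG$ we have to compare the two eigenvectors. We do this by integrating differential forms. Let $\omega_\T$ be the standard invariant top form on $\T$. Let $\omega_1$ (resp.\ $\omega_2$) be the wedge product of the $d\log\tau_j$ over all odd (resp.\ even) $j$ but one.

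\begin{lem}\label{lem5.2}
$\pi^*\big(\prod_jz_j\cdot\omega_\T\big)=\pm\,df\wedge\omega_1\wedge\omega_2$.
\end{lem}

\begin{proof}
The characters $y_j=z_{j-1}z_j$ identify $\T$ with the kernel of $\chi=\prod_\odd y_j/\prod_\even y_j$ in $\G_m^{2n}$. Read \eqref{4.3} as a map in $2n$ independent variables. Then $\chi=\prod_\even\tau_j/\prod_\odd\tau_j$, and
$$d\log y_j=-\frac{\tau_{j-1}}{1-\tau_{j-1}}\,d\log\tau_{j-1}-\frac1{1-\tau_j}\,d\log\tau_j.$$
The determinant of this system is $(1-\prod\tau_j)/\prod(1-\tau_j)$. Dividing the top forms by $d\log\chi$ and restricting to $\chi=1$, we get
$$\pi^*\omega_\T=\pm\frac{1-\mu^2}{\prod(1-\tau_j)}\,d\log\mu\wedge\omega_1\wedge\omega_2.$$
Finally $\prod z_j=\mu^{-1}\prod(1-\tau_j)$ and $df=(\mu-\mu^{-1})\,d\log\mu$.
\end{proof}

\begin{lem}\label{lem5.3}
For general $c=\phi(\mu)$, the image of $H^{d-1}(\sG_c)$ in $\sL_\mu\oplus\sL_{1/\mu}$ is the graph of $\iota$.
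\end{lem}

\begin{proof}
For general $c$ the stalk $\sG_c$ is the relative cohomology of the fibre $\{f=c\}\subset C$, which is smooth and affine with normal crossings boundary. So $H^{d-1}(\sG_c)\otimes\C$ is spanned by regular top forms. Away from the vertex, $\prod z_j\cdot\omega_\T$ generates the canonical bundle of $C$. By Lemma \ref{lem5.2}, the top forms on the fibre therefore pull back to linear combinations of the forms $z^\beta\omega_1\wedge\omega_2$, where $z^\beta$ is a character of $\T$ with all $\beta_j\ge0$.

Write $z^\beta=\prod y_j^{c_j}$ with $c_j\in\Z$, so that $\beta_j=c_j+c_{j+1}$. With $\tau_j=e^{-l_j}$, formula \eqref{4.3} gives $z^\beta=\prod_je^{c_jl_j}(1-e^{-l_j})^{\beta_j}$. Hence
$$\int_{\sigma(L_1,L_2)}z^\beta\,\omega_1\wedge\omega_2=\pm\,G_1(L_1)\,G_2(L_2).$$
Here $G_1$ (resp.\ $G_2$) is an entire function, equal on $\R_{>0}$ to the convolution of the odd (resp.\ even) factors of $z^\beta$. The Laplace transform of the $j$-th factor is $\beta_j!\,\Gamma(s-c_j)/\Gamma(s+c_{j+1}+1)$. Up to constants, the transforms of $G_1$ and $G_2$ are thus the rational functions
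$$q_1(s)=\frac{\prod_\odd\Gamma(s-c_j)}{\prod_\even\Gamma(s+c_j+1)},\qquad q_2(s)=\frac{\prod_\even\Gamma(s-c_j)}{\prod_\odd\Gamma(s+c_j+1)}.$$

By the reflection formula for $\Gamma$ we have $q_2(s)=\pm q_1(-s)$. Now $G_\nu(L)$ is a constant times the integral of $e^{sL}q_\nu(s)\,ds$ over a large circle. So $G_2(L)$ is proportional to $G_1(-L)$. The integral over $\sigma(L_1,L_2)$ is therefore a constant times $G_1(L_1)G_1(-L_2)$, which is invariant under $(L_1,L_2)\mapsto(-L_2,-L_1)$.

Thus the image lies in the graph of $\iota$. It projects onto $\sL_\mu$ by Proposition \ref{prop4.3}(i), so it is the whole graph.
\end{proof}

For $L_1,L_2\in2\pi i\Z$, let $\gamma(L_1,L_2)$ be the relative $d$-cycle in $V'$ swept out by $\sigma(L_1+l,L_2+l)$ as $l$ runs around a small circle about $0$. Let $R^-\subset R$ be the $(-1)$-eigenspace of $\iota$.

\begin{prop}\label{prop5.4}
The groups $H^i(V',\partial)$ and $H^i(S\setminus D,\partial)$ vanish for $i\ne d$. Evaluation on the $\gamma(L_1,L_2)$ identifies $H^d(V',\partial)$ with $\sL_1$. The map
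$$\pi^*:H^d(S\setminus D,\partial)\to H^d(V',\partial)$$
is injective, and its image is $\sL_1\cap NR^-$.
\end{prop}

\begin{proof}
Let $\sL_!$ be the extension of $\sL$ by zero to $\P^1$. By Lemma \ref{lem5.1},
$$H^i(V',\partial)=H^{i-d+1}(\A^1\setminus1,\sL_!).$$
By radial contraction $H^*(\A^1,\sL_!)=0$. So the residue at $1$ identifies $H^1(\A^1\setminus1,\sL_!)$ with $\sL_1$, and the other groups vanish.

We claim that $\sG[d-1]=(\phi_*\sL_!)^\iota$ on $\P^1\setminus0$. At $\infty$ both sides vanish, by Proposition \ref{prop4.3}(i) and Lemma \ref{lem5.1}. Over $\G_m$ both are direct summands of the sheaf $\phi_*\sL$, which has no sections with finite support. They agree at general points by Lemma \ref{lem5.3}, so they are equal. Hence
$$H^i(S\setminus D,\partial)=H^{i-d+1}(\P^1\setminus1,\sL_!)^\iota.$$

We have $H^0(\P^1\setminus1,\sL_!)=0$, and there is an $\iota$-equivariant exact sequence
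\begin{multline*}
0\to H^1_c(\G_m,\sL)\to H^1(\P^1\setminus1,\sL_!)\to\sL_1\\
\to H^2_c(\G_m,\sL)\to H^2(\P^1\setminus1,\sL_!)\to0.
\end{multline*}
The map out of $\sL_1$ is the projection to the coinvariants of the monodromy. It is onto, with kernel $\sL_1\cap NR$.

Next, $H^1_c(\G_m,\sL)=H^1_c(\R_{>0})\otimes H^0(S^1,\sL)$. Inversion acts by $-1$ on the first factor. The second consists of polynomials in $L_1-L_2$, which $\iota$ fixes. So $H^1_c(\G_m,\sL)$ has no invariants. Finally $(NR)^\iota=NR^-$, because $N$ and $\iota$ anticommute.
\end{proof}

The operator $N$ is injective on $R^-$, since $\iota$ fixes its kernel. So $NR^-$ has the basis
\eq{5.1}{\Phi_{pq}=N\big(L_1^p(-L_2)^q-L_1^q(-L_2)^p\big),\qquad0\le p<q\le n-1.}
The polynomial $\Phi_{pq}$ is homogeneous of degree $p+q-1$, and
\eq{5.2}{\Phi_{pq}(1,1)=(p+q)\big((-1)^q-(-1)^p\big).}

\section{de Rham classes}\label{sec6}

It remains to put back the divisor $D$ and to find the Hodge structure. Blow up the smooth point $(1,\dotsc,1)$ of $V$. Let $\tilde V$ be the affine chart on which the functions $\xi_j=(1-\tau_j)/(1-\mu)$ are regular. It is the union of $V'$ and the divisor
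$$\tilde D=\{\mu=1\}=\Big\{\sum_\odd\xi_j=\sum_\even\xi_j=1\Big\}.$$
Put $\partial\tilde V=\tilde D\cup\partial V'$ and $\tilde H=H^d(\tilde V,\partial)$.

Each $m_\til$ contains at least two factors $1-\tau_j$. So $\pi$ extends to a map of pairs $(\tilde V,\partial)\to(S,\partial)$. On $\tilde D$ we have $z_iz_j/f=\xi_i\xi_j$, so $\pi$ induces an isomorphism $(\tilde D,\partial)\cong(D,\partial)$. The proof of Lemma \ref{lem3.3} applies equally to $\tilde D\subset\tilde V$. With Proposition \ref{prop5.4} we obtain a diagram of mixed Hodge structures with exact rows:
\eq{6.1}{\minCDarrowwidth.5cm\begin{CD}
0@>>>\Q(0)@>>>H_n@>>>H^d(S\setminus D,\partial)@>>>\Q(-1)\\
@.@|@VV\pi^*V@VV\pi^*V\\
0@>>>\Q(0)@>>>\tilde H@>>>H^d(V',\partial)@>>>\Q(-1)@>>>0.
\end{CD}}
The last zero comes from $H^{d+1}(\tilde V,\partial)=0$, as $\tilde V$ is affine of dimension $d$. In particular $H_n$ injects into $\tilde H$.

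Let $\tilde\sigma\subset\tilde V$ be the closure of $\bigcup_{l>0}\sigma(l,l)$. It is compact, since $0\le\tau_j,\xi_j\le1$ on it. Its face on $\tilde D$ is a product of two simplices, so it pairs nontrivially with $\Q(0)$.

For positive $z$, the Perron--Frobenius theorem gives a unique positive solution of \eqref{4.2} up to scale. It has $0<\tau_j=u_{j-2}/u_j<1$. So $\pi$ maps the interior of $\tilde\sigma$ homeomorphically onto $\T(\R_{>0})$. Thus $\pi_*\tilde\sigma$ is the class of the Feynman simplex $\sigma=\{\alpha_j\ge0\}$.

\begin{lem}\label{lem6.1}
There is a linear map $\Phi\mapsto[\Phi]$ from $R_0=\{\Phi\in R:\Phi(0,0)=0\}$ to $\tilde H_{DR}\otimes\C$, defined over $\Q$, such that
\eq{6.2}{\int_{\gamma(L_1,L_2)}[\Phi]=2\pi i\,\Phi(L_1,L_2),\qquad\int_{\tilde\sigma}[\Phi]=\int_0^\infty\frac{\Phi(l,l)\,dl}{e^l-1}.}
If $\Phi$ is homogeneous of degree $k-1$, then $[\Phi]\in F^k\cap W_{2k}$.
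\end{lem}

\begin{proof}
Let $\Phi=L_1^pL_2^q/(p!\,q!)$ and $k=p+q+1\ge2$. Choose $I\subset\Z/2n$ with $p+1$ odd and $q+1$ even elements. Let $\tilde V_I\subset\tilde V$ be the face given by $\xi_j=0$ for $j\notin I$. It has dimension $k$, and we give it the boundary cut out by the remaining components. Consider on it the form
$$\lambda=\frac{d\mu}{\mu-1}\wedge\omega_{1,I}\wedge\omega_{2,I},$$
where $\omega_{\nu,I}$ is formed like $\omega_\nu$ from the indices in $I$.

The form $\lambda$ vanishes to order $p+q-1\ge0$ along $\tilde D$. It is $\mu/(\mu-1)$ times an invariant form on the torus $V_I\cap\{\mu\ne0\}$. On a toric resolution of $V_I$ the function $\mu$ vanishes along every toric divisor, so $\lambda$ is regular along these too. Hence $\lambda$ is regular on a log resolution of $(\tilde V_I,\partial)$. Being a product of logarithmic derivatives, it has logarithmic poles at infinity. It therefore defines a class in $F^kH^k(\tilde V_I,\partial)$, and this group has weights $\le2k$.

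Let $\pm[\Phi]$ be the image of this class under the iterated connecting map to $\tilde H$. The dual map replaces a chain by its face on $\tilde V_I$. The integral of $\omega_{1,I}\wedge\omega_{2,I}$ over that face of $\sigma(L_1,L_2)$ is $\Phi(L_1,L_2)$, up to a sign independent of $L_1,L_2$. For $\mu=e^{-l}$ we have $d\mu/(\mu-1)=dl/(e^l-1)$. This gives \eqref{6.2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By \eqref{6.1}, the image of $\tilde H_\C$ in $H^d(V',\partial)_\C=R$ has codimension one. By Lemma \ref{lem6.1} it is $R_0$. Put $k=p+q+1$. The classes $(2\pi i)^{-k}[L_1^pL_2^q]$ form a rational basis of $\tilde H/\Q(0)$, and they lie in $F^k\cap W_{2k}$. So $\tilde H/\Q(0)$ is a direct sum of Tate structures, the polynomials of degree $k-1$ giving copies of $\Q(-k)$.

The image of $H_{n,\C}$ in $NR^-$ has codimension at most one and lies in $R_0$. But $\Phi_{01}=-2$ does not lie in $R_0$. So the image is spanned by the $\Phi_{pq}$ with $(p,q)\ne(0,1)$, which gives \eqref{0.4} as a sequence of Hodge structures. It also follows that the last map in the top row of \eqref{6.1} is onto. Lemma \ref{lem3.3} and Proposition \ref{prop5.4} then give $H^i(S,\partial)=0$ for $i\ne d$.

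Integration over $\tilde\sigma$ is, up to sign, a rational retraction onto $\Q(0)$. The classes $[\Phi_{pq}]$ give a splitting compatible with $F$. So the extension class of the summand $(p,q)$, in $\C/(2\pi i)^{p+q}\Q$, is up to sign
\eq{6.3}{\int_{\tilde\sigma}[\Phi_{pq}]=\big((-1)^q-(-1)^p\big)\,(p+q)!\;\zeta(p+q).}
Here we used \eqref{5.2} and \eqref{6.2}. This is zero for $p+q$ even. For $p+q$ odd it is real and nonzero, hence nonzero modulo $(2\pi i)^{p+q}\Q$.

For each odd $k$, a change of basis makes the class vanish on all but one of the $\nu_k$ copies of $\Q(-k)$. This gives the stated decomposition for Hodge structures. By Corollary \ref{cor4.4} and the full faithfulness of the Hodge realization, it holds for motives.
\end{proof}

\begin{cor}\label{cor6.2}
Consider all absolutely convergent integrals $\int_\sigma F\,\Omega_{2n-1}/\Psi_n^k$, where $F\in\Q[\alpha]$ is homogeneous of degree $n(k-2)$. Their $\Q$-span is
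$$\Q+\Q\,\zeta(3)+\Q\,\zeta(5)+\dots+\Q\,\zeta(2n-3).$$
\end{cor}

\begin{proof}
The strict transform of $\sigma$ avoids $Y$ by \cite[Proposition 7.3(iii)]{BEK}, and its facets are Zariski dense in the components of $B$. So the convergent integrands are exactly the regular top forms on $P\setminus Y$.

As $P$ is toric, each $\Omega^p_P(\log B)(-B)$ is a sum of copies of the canonical sheaf $\omega_P$. By the proof of Lemma \ref{lem3.2}, $Y$ is nef and big. Kawamata--Viehweg vanishing gives
$$H^i(P\setminus Y,\omega_P)=\varinjlim H^i(P,\omega_P(kY))=0\qquad(i>0).$$
So the regular top forms span $H_{n,DR}$. This space is also spanned by $\Q(0)_{DR}$ and the $[\Phi_{pq}]$, and we conclude by \eqref{6.3}.
\end{proof}

\begin{cor}\label{cor6.3}
The class of $\eta_n$ spans $F^{2n-3}H_{n,DR}$. It lies in a rank two submotive of $H_n$ which is a nonsplit extension of $\Q(3-2n)$ by $\Q(0)$.
\end{cor}

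\begin{proof}
By \eqref{3.1} and Lemma \ref{lem5.2}, $\pi^*\eta_n=\pm f^{-2}df\wedge\omega_1\wedge\omega_2$. The integral of $\omega_1\wedge\omega_2$ over $\sigma(L_1,L_2)$ is $\pm\Phi_0$, where $\Phi_0=(L_1L_2)^{n-1}/(n-1)!^2$. For $\mu=e^{-l}$, the form $f^{-2}df$ equals $(2l^{-3}+O(l))\,dl$ near $l=0$, and equals $\sum_{k\ge1}k^2e^{-kl}dl$ for $l>0$. Up to one common sign we find
$$\int_{\gamma(L_1,L_2)}\eta_n=2\pi i\,(N^2\Phi_0)(L_1,L_2),\qquad\int_{\tilde\sigma}\eta_n=\binom{2n-2}{n-1}\zeta(2n-3).$$
By \eqref{6.2} these are also the integrals of $[N^2\Phi_0]$. The cycles span the dual of $\tilde H$, so $[\eta_n]=\pm[N^2\Phi_0]$. This is a nonzero multiple of $[\Phi_{n-2,n-1}]$. The required submotive is the preimage of the summand $(n-2,n-1)$ in \eqref{0.4}.
\end{proof}

\section{Small wheels and beyond}\label{sec7}

For $n\le7$, Theorem \ref{thmA} shows that $H^i(\P^{2n-1}\setminus X_n)$ is a sum of copies of $\Q(2-i)$ for every $i>0$. It vanishes for $1\le i\le4$. The first multiplicities are as follows.
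$$\begin{array}{c|ccccccc}
i&5&6&7&8&9&10&11\\ \hline
n=3&1\\
n=4&3&3&1\\
n=5&6&9&7&4&1\\
n=6&10&19&18&15&11&5&1
\end{array}$$
Purity first fails for $n=8$, where $H^{10}$ also contains one copy of $\Q(-7)$.

The first graph motives are
\begin{align*}
H_3&=E_3\oplus\Q(-2),\\
H_4&=E_4\oplus\Q(-2)\oplus\Q(-3)\oplus\Q(-4),\\
H_5&=E_5\oplus\Q(-2)\oplus\Q(-3)\oplus\Q(-4)^{\oplus2}\oplus\Q(-5)\oplus\Q(-6).
\end{align*}
The rank $\binom n2$ agrees with the number of master integrals found in \cite{BBKP}. Summands $\Q(-k)$ with $k>0$ even are always present. So the absence of even zeta values in Corollary \ref{cor6.2} cannot be read off from the weights. It comes from the symmetry $\iota$.

Our arguments use rational coefficients throughout, and say nothing about torsion. They also depend on writing the graph polynomial in terms of the trace of a product of $2\times2$ matrices. We do not know a substitute for the correspondence of section \ref{sec4} in the case of the zig-zag graphs.

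\begin{thebibliography}{99}

\bibitem{AH} J. F. Adams, P. J. Hilton, On the chain algebra of a loop space, Comment. Math. Helv. 30 (1956).

\bibitem{Ay} J. Ayoub, Note sur les op\'erations de Grothendieck et la r\'ealisation de Betti, J. Inst. Math. Jussieu 9 (2010).

\bibitem{BBKP} T. Bitoun, C. Bogner, R. P. Klausen, E. Panzer, Feynman integral relations from parametric annihilators, Lett. Math. Phys. 109 (2019); arXiv:1712.09215.

\bibitem{BEK} S. Bloch, H. Esnault, D. Kreimer, On motives associated to graph polynomials, Comm. Math. Phys. 267 (2006); arXiv:math/0510011.

\bibitem{BoS} M. Borinsky, O. Schnetz, Recursive computation of Feynman periods, arXiv:2206.10460.

\bibitem{Bt} D. J. Broadhurst, Evaluation of a class of Feynman diagrams for all numbers of loops and dimensions, Phys. Lett. B 164 (1985).

\bibitem{Br1} F. Brown, On the periods of some Feynman integrals, arXiv:0910.0114.

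\bibitem{Br2} F. Brown, Feynman amplitudes, coaction principle, and cosmic Galois group, Commun. Number Theory Phys. 11 (2017); arXiv:1512.06409.

\bibitem{BD} F. Brown, D. Doryn, Framings for graph hypersurfaces, arXiv:1301.3056.

\bibitem{BS1} F. Brown, O. Schnetz, A K3 in $\phi^4$, Duke Math. J. 161 (2012); arXiv:1006.4064.

\bibitem{BS2} F. Brown, O. Schnetz, The wheel classes in the locally finite homology of ${\rm GL}_n(\Z)$, canonical integrals and zeta values, arXiv:2402.06757.

\bibitem{CD} D.-C. Cisinski, F. D\'eglise, Triangulated categories of mixed motives, Springer, 2019.

\bibitem{DG} P. Deligne, A. B. Goncharov, Groupes fondamentaux motiviques de Tate mixte, Ann. Sci. \'Ecole Norm. Sup. 38 (2005).

\bibitem{Do} D. Doryn, Cohomology of graph hypersurfaces associated to certain Feynman graphs, arXiv:0811.0402.

\bibitem{Ki} A. D. King, Moduli of representations of finite dimensional algebras, Quart. J. Math. Oxford 45 (1994).

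\bibitem{LS} T. Lam, D. Speyer, Cohomology of cluster varieties II: acyclic case, J. London Math. Soc. 108 (2023).

\bibitem{Le} M. Levine, Tate motives and the vanishing conjectures for algebraic $K$-theory, in: Algebraic $K$-theory and algebraic topology, Kluwer, 1993.

\end{thebibliography}

\end{document}
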